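\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbI}{\mathbb{I}}
\newcommand{\bbJ}{\mathbb{J}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jp}[1]{\langle #1\rangle}
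\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\adj}{adj}

\title[A mean value formula for peridynamic systems]
{Regularity for nonlocal systems of peridynamic type through a mean value formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Dirichlet problem for the strongly coupled nonlocal system of
linearized bond-based peridynamics. Kassmann, Mengesha and Scott proved that its
solutions have optimal interior regularity, in $L^2$ for measurable kernels
supported on cones and in $L^p$ for the fractional kernel. We obtain both theorems
from one short argument. Once the long bonds are moved to the right-hand side, the
solution is a whole-space potential plus a remainder which satisfies a mean value
formula. No $L^p$ commutator estimate or iteration of Sobolev embeddings is needed,
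and the interior estimate requires no $L^p$ assumption on the solution. The
Poincar\'e--Korn inequality behind existence is proved by a telescoping sum.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $\Omega\subset\R^d$ be open and bounded. This note concerns vector
fields $\bu:\R^d\to\R^d$ that solve
\begin{equation}\label{eq:D}
\bbL\bu=\bff\quad\text{in }\Omega,\qquad \bu=\mathbf 0\quad\text{in }\complement\Omega,
\end{equation}
where $k\ge0$ is a measurable kernel, $e_h=h/|h|$, and
\[
\bbL\bu(x)=\mathrm{p.v.}\int_{\R^d}k(x,y)\,(e_{x-y}\otimes e_{x-y})
\big(\bu(x)-\bu(y)\big)\dd y .
\]
In peridynamics \cite{Silling,MD}, \eqref{eq:D} describes the equilibrium of a body
whose points are joined by elastic bonds of stiffness $k$. A bond responds only to
the component of the relative displacement along it, and this couples the equations.

Kassmann, Mengesha and Scott \cite{KMS} solved \eqref{eq:D} by the Lax--Milgram
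theorem and then proved two regularity theorems, whose proofs it is our aim to
simplify. Suppose that $k$ is an even function of $x-y$, comparable to
$|x-y|^{-d-2s}$ on a possibly truncated double cone and zero elsewhere. Their first
theorem says that $\bff\in L^2$ implies $\bu\in H^{2s}_{loc}(\Omega)$. The second
says that, for $k=|x-y|^{-d-2s}$ and $p\geq2$, data in $L^p$ give solutions locally
in the Bessel potential space $\cL^{2s,p}$, provided that $p\le 2d/(d-2s)$ or that
$\bu\in L^p(\Omega)$.

The proof in \cite{KMS} adapts that of Biccari, Warma and Zuazua \cite{BWZ} for the
fractional Laplacian. The solution is multiplied by a cutoff function, and the
resulting commutator is estimated first in $L^2$ and then in $L^p$. The second
estimate needs $\bu\in W^{s,p}_{loc}\cap L^p$, which leads to an iteration of Sobolev
embeddings and to the restriction on $p$.

We cut off the kernel instead. This turns the system into $A\bu=\bg$ in $\Omega$,
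where $A$ is an invertible convolution operator with a horizon as small as we wish.
The difference $\bw=\bu-A^{-1}\bg$ solves $A\bw=\mathbf 0$ in $\Omega$, and we show
that such fields satisfy a mean value formula
\[
\bw=R\bw\qquad\text{away from }\partial\Omega .
\]
Here $R$ is a convolution which has a small horizon and gains $s$ derivatives. The
gain comes from the formula for a difference of two cosines. Hence $\bw=R^n\bw$ is
$C^2$ in the interior, and $\bu$ is as regular there as the potential $A^{-1}\bg$.
This argument does not depend on $p$ and uses no smoothness of $k$. The potential is
estimated by Plancherel's theorem for $p=2$ and by Mikhlin's theorem for the
fractional kernel.

Several of the ingredients are classical. Cutting off a fundamental solution to prove
local regularity is a standard device for differential operators
\cite[Section~4.4]{Hormander}, and so is the improvement of a parametrix by a finite
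Neumann series. Separating short from long jumps is familiar from Markov processes
\cite{Meyer}. For smooth symbols, including that of the fractional kernel, interior
regularity also follows from the pseudodifferential calculus; see
\cite[Remark~3.2]{AG} and \cite[Chapter~5]{ADV}. That calculus requires estimates for
derivatives of the symbol which measurable kernels do not provide. Our point is that a
single difference estimate can replace it, since shrinking the horizon leaves room for
any number of iterations.

Whole-space $L^p$ estimates are due to Dong and Kim \cite{DK} for scalar equations
with measurable kernels. For the system they are due to Mengesha and Scott \cite{MS}
(cones with $p=2$, and the fractional kernel) and to Abbate and Mengesha \cite{AM}
(measurable kernels that are nondegenerate in every direction). Interior estimates of
order less than $2s$ for H\"older coefficients are in \cite{MSSY}. We use none of
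these results.

Section~\ref{sec:var} treats existence. Its Lax--Milgram argument is that of
\cite{FKV,KMS}; the simplification there lies in the Poincar\'e--Korn inequality.
Section~\ref{sec:reg} proves the regularity theorems. It closes with a supplement,
not needed for the results of \cite{KMS}, which covers every cone kernel and every
$1<p<\infty$.

\section{Variational Formulation}\label{sec:var}

\subsection{Notation and definitions}
Integrals without a domain are over $\R^d$, and $\|\cdot\|_p$ is the $L^p$ norm.
Let $k_s$ and $k_a$ be the symmetric and antisymmetric parts of $k$, and assume that
$\int\min\{1,|x-y|^2\}k_s(x,y)\dd y$ is locally integrable in $x$. Put
\[
\cD\bu(x,y)=(\bu(x)-\bu(y))\cdot e_{x-y},\qquad
[\bu]^2=\iint k_s(\cD\bu)^2,\qquad \|\bu\|_S^2=\|\bu\|_2^2+[\bu]^2 .
\]
The fields with $\|\bu\|_S<\infty$ form a Hilbert space $S$; completeness follows by
passing to an a.e.\ convergent subsequence. Those that vanish outside $\Omega$ form a
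closed subspace $S_\Omega$. Given $\bff\in S_\Omega^*$, a \emph{weak solution} of
\eqref{eq:D} is a field $\bu\in S_\Omega$ such that, for all $\bv\in S_\Omega$,
\[
\cF^k(\bu,\bv):=\frac12\iint k_s\,\cD\bu\,\cD\bv
+\iint k_a\,\cD\bu\;\big(\bv(x)\cdot e_{x-y}\big)=\langle\bff,\bv\rangle .
\]

\subsection{The Dirichlet problem}

\begin{theorem}[cf.\ {\cite[Theorem~2.5]{KMS}}]\label{thm:exist}
Assume the following.
\begin{itemize}
\item[i)] There is a kernel $\tilde k\ge0$ with
$\iint\tilde k(\cD\bu)^2\le c_1\|\bu\|_S^2$ on $S$ and
$\sup_x\int k_a^2/\tilde k\dd y\le c_2$, where $0/0=0$.
\item[ii)] The Poincar\'e--Korn inequality $\|\bu\|_2^2\le C_P[\bu]^2$ holds on
$S_\Omega$.
\item[iii)] For each $\varepsilon>0$ we have
$\sup_{x\in\Omega}\int_{|x-y|>\varepsilon}|k_a|\dd y<\infty$, and the matrices
$\bbQ_\varepsilon(x)=\int_{|x-y|>\varepsilon}k_a\,e_{x-y}\otimes e_{x-y}\dd y$ satisfy
\begin{equation}\label{eq:sign}
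\liminf_{\varepsilon\to0}\int_\Omega\bu\cdot\bbQ_\varepsilon\bu\dd x\ge0
\qquad\text{for all }\bu\in S_\Omega .
\end{equation}
\end{itemize}
Then \eqref{eq:D} has a unique weak solution for each $\bff\in S_\Omega^*$, and
$\|\bu\|_S\le2(1+C_P)\|\bff\|_{S_\Omega^*}$.
\end{theorem}

\begin{remark}
In \cite{KMS} the sign condition is written pointwise, as
$\liminf_{\varepsilon\to0}\bbQ_\varepsilon(x)\ge0$, and \eqref{eq:sign} is obtained by
exchanging limit and integral. Fatou's lemma justifies this when the
$\bbQ_\varepsilon$ are uniformly bounded below; they vanish in Examples~1--4 of that
paper. We assume \eqref{eq:sign}, the form in which the condition is used there, and
make no claim under the pointwise condition alone. The issue does not arise in
Section~\ref{sec:reg}, where $k_a=0$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
By i) and the Cauchy--Schwarz inequality, the second integral in $\cF^k(\bu,\bv)$
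converges absolutely and is at most $\sqrt{c_1c_2}\,\|\bu\|_S\|\bv\|_2$ in modulus.
Thus $\cF^k$ is bounded. For $\bv=\bu$ write $b(x,y)=\bu(x)\cdot e_{x-y}$. The
integrand is then $k_a\,b(x,y)^2+k_a\,b(x,y)b(y,x)$. By iii) and the symmetry of
$|k_a|$, both terms are integrable over $\{|x-y|>\varepsilon\}$. The first integrates
to $\int_\Omega\bu\cdot\bbQ_\varepsilon\bu$, and the second, being antisymmetric, to
zero. Letting $\varepsilon\to0$ gives
$\cF^k(\bu,\bu)\ge\frac12[\bu]^2\ge\|\bu\|_S^2/(2+2C_P)$, and the Lax--Milgram theorem
applies.
\end{proof}

\subsubsection*{A sufficient condition for the Poincar\'e--Korn inequality}
The next statement contains \cite[Proposition~2.7]{KMS}, where it is derived by
compactness from a characterization of rigid motions. We step out of $\Omega$ along a
line, as is done for scalar forms in \cite[Section~4]{Rut}. This works for the system
because all bonds on a line measure the same component of $\bu$.

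\begin{proposition}\label{prop:PK}
Let $0\le\rho\in L^1(\R^d)$ have positive integral, and suppose that
$\iint\rho(x-y)(\cD\bu)^2\le[\bu]^2$ on $S_\Omega$. Then condition \textup{ii)} holds.
\end{proposition}

\begin{proof}
For $h\ne0$ let $N=N(h)$ be the least integer with $N|h|>\diam\Omega$. For a.e.\
$x\in\Omega$ we have $\bu(x+Nh)=\mathbf 0$, so
$\bu(x)=\sum_{j=0}^{N-1}\big(\bu(x+jh)-\bu(x+(j+1)h)\big)$. Hence
\[
\|\bu\cdot e_h\|_2\le N(h)\,\big\|(\bu(\cdot+h)-\bu)\cdot e_h\big\|_2 .
\]
Square, multiply by $\rho N^{-2}$ and integrate in $h$. The result is
$\int\bu\cdot\mathbb B\bu\le[\bu]^2$ with
$\mathbb B=\int\rho N^{-2}\,e_h\otimes e_h\dd h$. This matrix is positive definite
because hyperplanes have measure zero.
\end{proof}

\section{Interior Regularity of Solutions}\label{sec:reg}

\subsection{Setup and main results}
From now on $k=k(h)$ is an even measurable function of $h=x-y$ with
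\begin{equation}\label{eq:k}
\alpha_1|h|^{-d-2s}\chi_{\Lambda\cap B_r}(h)\le k(h)\le\alpha_2|h|^{-d-2s}.
\end{equation}
Here $0<s<1$, $\alpha_1,\alpha_2>0$, $0<r\le\infty$, and $\Lambda$ is a nonempty open
double cone with apex at the origin. This class includes the kernels of
\cite[Section~3]{KMS}. We write $\hat\bu(\xi)=\int e^{-ix\cdot\xi}\bu(x)\dd x$,
$\jp\xi=(1+|\xi|^2)^{1/2}$, and
\[
\bbK(h)=k(h)\,e_h\otimes e_h,\qquad
\bbM(\xi)=\int(1-\cos\xi\cdot h)\,\bbK(h)\dd h .
\]
Plancherel's theorem in the variable $x$ gives
\begin{equation}\label{eq:planch}
\cF^k(\bu,\bv)=(2\pi)^{-d}\int\bbM\hat\bu\cdot\overline{\hat\bv}\dd\xi
\qquad(\bu,\bv\in S).
\end{equation}
Since $|\bbM(\xi)|\le C|\xi|^{2s}$, we may define $\bbL\bu=(\bbM\hat\bu)^\vee$ for
every $\bu\in L^1(\R^d)$. By \eqref{eq:planch}, a weak solution of \eqref{eq:D} with
$\bff\in L^2(\Omega)$ satisfies $\bbL\bu=\bff$ in $\Omega$ in the sense of
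distributions.

The space $\cL^{2s,p}$ has the norm
$\|\bu\|_{2s,p}=\|(\jp\xi^{2s}\hat\bu)^\vee\|_p$, and $\cL^{2s,2}=H^{2s}$. For
$1<p<\infty$ it is a complex interpolation space between $L^p$ and $W^{2,p}$. In
particular it contains $W^{2,p}$, and multiplication by a test function is bounded
on it.

\begin{theorem}\label{thm:main}
Let $k$ satisfy \eqref{eq:k} and let $1<p<\infty$. Assume that $p=2$ or that
$k(h)=|h|^{-d-2s}$. If $\bu\in L^1(\R^d)$ and $\bbL\bu=\bff$ in $\Omega$ with
$\bff\in L^p(\Omega)$, then $\eta\bu\in\cL^{2s,p}$ for every
$\eta\in C_c^\infty(\Omega)$, and
\[
\|\eta\bu\|_{2s,p}\le C\big(\|\bff\|_{L^p(\Omega)}+\|\bu\|_1\big),
\qquad C=C(k,p,\Omega,\eta).
\]
\end{theorem}

\begin{corollary}\label{cor:main}
Let $k$, $p$, $\bff$ be as in Theorem~\ref{thm:main}, with $p\ge2$. Then \eqref{eq:D}
has a unique weak solution $\bu$, and
$\|\eta\bu\|_{2s,p}\le C\|\bff\|_{L^p(\Omega)}$ for every
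$\eta\in C_c^\infty(\Omega)$. If $(d-2s)p\le2d$, then also $\bu\in L^p(\Omega)$.
\end{corollary}

In \cite{KMS}, $\cL^{2s,p}_{loc}(\Omega)$ denotes the set of $\bu\in L^p(\Omega)$ with
$\eta\bu\in\cL^{2s,p}$ for all such $\eta$. The corollary therefore contains
Theorems~3.1 and~3.2 of that paper. The hypothesis $\bu\in L^p(\Omega)$, made there
for large $p$, is now needed only because it is part of this definition.

\subsection{An operator with small horizon and its mean value formula}
Fix $0<\delta<r$ and an even $\zeta\in C_c^\infty(B_\delta)$ with $0\le\zeta\le1$ and
$\zeta=1$ near the origin. The long bonds are collected in
$\bbJ=(1-\zeta)\bbK\in L^1\cap L^\infty$. Define
\begin{equation}\label{eq:A}
\bbA(\xi)=\bbM(\xi)+\hat\bbJ(\xi)
=\int\bbJ\dd h+\int(1-\cos\xi\cdot h)\,\zeta(h)\bbK(h)\dd h .
\end{equation}
We say that an operator has \emph{horizon} $t$ if it is convolution with a
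matrix-valued distribution supported in $B_t$. Such operators act on tempered
distributions as Fourier multipliers with smooth symbols, and horizons add under
composition. The operator $A$ with symbol $\bbA$ has horizon $\delta$, because
\[
A\boldsymbol\varphi(x)=\int\bbK(h)\Big(\boldsymbol\varphi(x)-\zeta(h)\,
\frac{\boldsymbol\varphi(x+h)+\boldsymbol\varphi(x-h)}2\Big)\dd h .
\]
The constants below may depend on $k$ and $\zeta$.

\begin{lemma}\label{lem:symbol}
For all $\xi,\xi'\in\R^d$,
\[
\bbA(\xi)\ge c\jp\xi^{2s}\bbI\qquad\text{and}\qquad
|\bbA(\xi)-\bbA(\xi')|\le C|\xi+\xi'|^s|\xi-\xi'|^s .
\]
\end{lemma}

\begin{proof}
Both integrals in \eqref{eq:A} are nonnegative symmetric matrices. The first is
positive definite, as $k>0$ on $\Lambda\cap(B_r\setminus B_\delta)$. In the second,
let $|\xi|$ be so large that $\zeta=1$ on $B_{1/|\xi|}$, and keep only
$h\in\Lambda\cap B_{1/|\xi|}$. There $1-\cos\xi\cdot h\ge(\xi\cdot h)^2/4$, so for
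unit vectors $\nu$,
\[
\bbA(\xi)\nu\cdot\nu\ge c|\xi|^{2s}\int_{\Lambda\cap B_1}
\frac{(e_\xi\cdot h)^2(\nu\cdot e_h)^2}{|h|^{d+2s}}\dd h .
\]
The integral is a continuous positive function of the unit vectors $e_\xi$ and $\nu$.
This proves the first bound. For the second, apply the Cauchy--Schwarz inequality to
\[
\bbA(\xi)-\bbA(\xi')=2\int\sin\frac{(\xi+\xi')\cdot h}2\,
\sin\frac{(\xi-\xi')\cdot h}2\;\zeta(h)\bbK(h)\dd h
\]
and use $\int\sin^2(z\cdot h/2)|h|^{-d-2s}\dd h=C|z|^{2s}$.
\end{proof}

\begin{lemma}[Mean value formula]\label{lem:mean}
There is a convolution operator $R$ whose symbol satisfies
$|\hat R(\xi)|\le C\jp\xi^{-s}$ and which has the following property. If $\bw$ is a
tempered distribution with $A\bw=\mathbf 0$ in $\Omega$, then for every $n\ge1$,
\[
\bw=R^n\bw\qquad\text{in }\{x:\dist(x,\complement\Omega)>2n\delta\}.
\]
\end{lemma}

\begin{proof}
Let $G$ be convolution with the truncated fundamental solution
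$\zeta\cdot(\bbA^{-1})^\vee$, and put $R=I-GA$. Then $G$ has horizon $\delta$ and $R$
has horizon $2\delta$. In the identity
\[
\bw-R^n\bw=(I+R+\dots+R^{n-1})\,G\,(A\bw),
\]
the operator applied to $A\bw$ has horizon $2n\delta$. This gives the formula.

The symbol of $G$ is $(2\pi)^{-d}\hat\zeta*\bbA^{-1}$, and
$(2\pi)^{-d}\int\hat\zeta=\zeta(0)=1$. Therefore
\[
\hat R(\xi)=(2\pi)^{-d}\int\hat\zeta(\theta)\,\bbA(\xi-\theta)^{-1}
\big(\bbA(\xi-\theta)-\bbA(\xi)\big)\dd\theta .
\]
By Lemma~\ref{lem:symbol} and $\jp\xi\le2\jp{\xi-\theta}\jp\theta$, the integrand is
bounded by
\[
C|\hat\zeta(\theta)|\,\jp{\xi-\theta}^{-2s}|2\xi-\theta|^s|\theta|^s
\le C\jp\xi^{-s}\,|\hat\zeta(\theta)|\jp\theta^{4s}.
\]
Since $\hat\zeta$ is a Schwartz function, the bound on $\hat R$ follows.
\end{proof}

\subsection{Interior $H^{2s}$ and $\cL^{2s,p}$ regularity}
It remains to estimate $A^{-1}$ on the whole space. We use Mikhlin's theorem
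\cite[Chapter~IV, \S3]{Stein}: a function $m$, smooth away from the origin, with
$|\xi|^{|\alpha|}|\partial^\alpha m|\le C_\alpha$ for all $\alpha$, is a Fourier
multiplier on $L^p$ for $1<p<\infty$.

\begin{lemma}\label{lem:whole}
For $k$ and $p$ as in Theorem~\ref{thm:main}, the entries of
$m(\xi)=\jp\xi^{2s}\bbA(\xi)^{-1}$ are Fourier multipliers on $L^p$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:symbol}, $m$ is bounded, which settles the case $p=2$. Let
$k=|h|^{-d-2s}$ and $|\alpha|=|\beta|\ge1$. Any smooth function of $\xi\cdot h$ has
the same image under $\xi^\beta\partial_\xi^\alpha$ as under
$h^\alpha\partial_h^\beta$. Integrating by parts in \eqref{eq:A} thus gives
\[
\xi^\beta\partial^\alpha\bbA(\xi)=(-1)^{|\beta|}\int(1-\cos\xi\cdot h)\,
\partial_h^\beta\big(h^\alpha\zeta\bbK\big)\dd h ;
\]
the boundary terms on $|h|=\varepsilon$ are $O(\varepsilon^{2-2s})$ and disappear in
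the limit. As $|\partial^\beta(h^\alpha\zeta\bbK)|\le C|h|^{-d-2s}$, we obtain
$|\xi|^{|\alpha|}|\partial^\alpha\bbA|\le C_\alpha|\xi|^{2s}$. Together with
$|\bbA^{-1}|\le C\jp\xi^{-2s}$, the rule
$\partial_j\bbA^{-1}=-\bbA^{-1}(\partial_j\bbA)\bbA^{-1}$ and the product rule, this
gives Mikhlin's condition for $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $n$ with $ns>d+2$, and then $\delta<r$ with
$2n\delta<\dist(\supp\eta,\complement\Omega)$. Extend $\bff$ by zero, let
$E=\|\bff\|_p+\|\bu\|_1$, and set
\[
\bg=\bff+\bbJ*\bu,\qquad \bv=(\bbA^{-1}\hat\bg)^\vee,\qquad \bw=\bu-\bv .
\]
Since $\bbJ\in L^1\cap L^\infty$ and $\Omega$ is bounded,
$\|\bg\|_1+\|\bg\|_p\le CE$. By \eqref{eq:A}, $A\bw=\bbL\bu-\bff$, which vanishes in
$\Omega$. Lemma~\ref{lem:mean} now yields
\[
\eta\bu=\eta\bv+\eta R^n\bw .
\]
For the first term, Lemma~\ref{lem:whole} gives
$\|\bv\|_{2s,p}=\|(m\hat\bg)^\vee\|_p\le CE$. For the second,
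$|\hat\bw|\le\|\bu\|_1+C\|\bg\|_1\le CE$, so the Fourier transform of $R^n\bw$ is
bounded by $CE\jp\xi^{-ns}$. Hence $R^n\bw$ is $C^2$, and its derivatives of order at
most two are bounded by $CE$. It follows that
$\|\eta R^n\bw\|_{2s,p}\le C\|\eta R^n\bw\|_{W^{2,p}}\le CE$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Here $k_a=0$, and Proposition~\ref{prop:PK} applies with $\rho=\min\{k,1\}$. So
Theorem~\ref{thm:exist} gives a unique weak solution, with
$\|\bu\|_1\le C\|\bu\|_S\le C\|\bff\|_{L^p(\Omega)}$. The estimate follows from
Theorem~\ref{thm:main}. Finally,
$\bbM=\bbA-\hat\bbJ\ge(c\jp\xi^{2s}-C)\bbI$, so $\bu\in H^s$ by \eqref{eq:planch}.
The last assertion is then Sobolev's embedding.
\end{proof}

This completes the proof of the two regularity theorems of \cite{KMS}.

\subsection{Measurable kernels and $p\ne2$}
The alternative ``$p=2$ or $k=|h|^{-d-2s}$'' entered only through
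Lemma~\ref{lem:whole}. It can be removed with two further textbook facts about
$H^\sigma(\R^d)$, $\sigma>d/2$. The first is H\"ormander's theorem
\cite[Theorem~8.10]{Duo}: $m$ is a multiplier on $L^p$, $1<p<\infty$, if
$\sup_{t>0}\|\phi\,m(t\,\cdot)\|_{H^\sigma}<\infty$ for every
$\phi\in C_c^\infty(\R^d\setminus\{0\})$. The second is that $H^\sigma$ is an algebra,
and that $g\mapsto\Phi\circ g$ maps bounded sets of real functions in $H^\sigma$ to
bounded sets when $\Phi$ is smooth and $\Phi(0)=0$ \cite[Section~2.8]{BCD}.

\begin{proposition}
Lemma~\ref{lem:whole} and Theorem~\ref{thm:main} hold for all $k$ satisfying
\eqref{eq:k} and all $1<p<\infty$. Corollary~\ref{cor:main} holds for all such $k$
and $2\le p<\infty$.
\end{proposition}

\begin{proof}
We check H\"ormander's condition with $\sigma=d/2+s$. The range $t\le1$ is clear
because $m$ is smooth on $\R^d$. For $t\ge1$,
\[
\bbA_t(\xi):=t^{-2s}\bbA(t\xi)
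=t^{-2s}\int\bbJ\dd h+\int(1-\cos\xi\cdot h)\,\bbK_t(h)\dd h,
\]
where $\bbK_t(h)=t^{-d-2s}(\zeta\bbK)(h/t)$ satisfies
$|\bbK_t|\le\alpha_2|h|^{-d-2s}$. All bounds that follow are uniform in $t$. The part
of the last integral over $|h|<1$ is locally bounded with all its derivatives. The
part over $|h|>1$ is a bounded constant minus the Fourier transform of
$\bbK_t\chi_{\{|h|>1\}}$. This transform is bounded in $H^\sigma$, since
$\int_{|h|>1}|h|^{2\sigma-2d-4s}\dd h<\infty$. Thus $\psi\bbA_t$ is bounded in
$H^\sigma$, where $\psi\in C_c^\infty(\R^d)$ is real and equals $1$ on $\supp\phi$.

By Lemma~\ref{lem:symbol}, $\det\bbA_t\ge c_0>0$ on $\supp\phi$. Take a smooth $\Phi$
with $\Phi(0)=0$ and $\Phi(\tau)=1/\tau$ for $\tau\ge c_0$. By Cramer's rule,
\[
\phi\,m(t\,\cdot)=(t^{-2}+|\xi|^2)^s\,\phi\;\adj(\psi\bbA_t)\;
\Phi\big(\det(\psi\bbA_t)\big),
\]
and the right-hand side is bounded in $H^\sigma$.
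\end{proof}

\begin{thebibliography}{99}

\bibitem{ADV} N.~Abatangelo, S.~Dipierro and E.~Valdinoci,
\emph{A gentle invitation to the fractional world}, arXiv:2411.18238.

\bibitem{AM} M.~Abbate and T.~Mengesha,
\emph{A note on the $L^p$-solvability of a strongly-coupled nonlocal system of
equations}, arXiv:2511.20772.

\bibitem{AG} H.~Abels and G.~Grubb,
\emph{Maximal $L_p$-regularity for $x$-dependent fractional heat equations with
Dirichlet conditions}, arXiv:2312.01864.

\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin and R.~Danchin,
\emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{BWZ} U.~Biccari, M.~Warma and E.~Zuazua,
\emph{Local elliptic regularity for the Dirichlet fractional Laplacian},
Adv. Nonlinear Stud. \textbf{17} (2017), 387--409.

\bibitem{DK} H.~Dong and D.~Kim,
\emph{On $L_p$-estimates for a class of non-local elliptic equations},
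J. Funct. Anal. \textbf{262} (2012), 1166--1199.

\bibitem{Duo} J.~Duoandikoetxea, \emph{Fourier Analysis}, Amer. Math. Soc., 2001.

\bibitem{FKV} M.~Felsinger, M.~Kassmann and P.~Voigt,
\emph{The Dirichlet problem for nonlocal operators},
Math. Z. \textbf{279} (2015), 779--809.

\bibitem{Hormander} L.~H\"ormander,
\emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{KMS} M.~Kassmann, T.~Mengesha and J.~Scott,
\emph{Solvability of nonlocal systems related to peridynamics},
Commun. Pure Appl. Anal. \textbf{18} (2019), 1303--1332. Statements are numbered as in
arXiv:1805.08817.

\bibitem{MD} T.~Mengesha and Q.~Du,
\emph{The bond-based peridynamic system with Dirichlet-type volume constraint},
Proc. Roy. Soc. Edinburgh Sect. A \textbf{144} (2014), 161--186.

\bibitem{MSSY} T.~Mengesha, A.~Schikorra, A.~Seesanea and S.~Yeepo,
\emph{Calder\'on--Zygmund theory for strongly coupled linear system of nonlocal
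equations with H\"older-regular coefficient}, arXiv:2401.01886.

\bibitem{MS} T.~Mengesha and J.~M.~Scott,
\emph{The solvability of a strongly-coupled nonlocal system of equations},
J. Math. Anal. Appl. \textbf{486} (2020), 123919.

\bibitem{Meyer} P.-A.~Meyer,
\emph{Renaissance, recollements, m\'elanges, ralentissement de processus de Markov},
Ann. Inst. Fourier \textbf{25} (1975), 465--497.

\bibitem{Rut} A.~Rutkowski,
\emph{The Dirichlet problem for nonlocal L\'evy-type operators},
Publ. Mat. \textbf{62} (2018), 213--251.

\bibitem{Silling} S.~A.~Silling,
\emph{Reformulation of elasticity theory for discontinuities and long-range forces},
J. Mech. Phys. Solids \textbf{48} (2000), 175--209.

\bibitem{Stein} E.~M.~Stein,
\emph{Singular Integrals and Differentiability Properties of Functions},
Princeton Univ. Press, 1970.

\end{thebibliography}

\end{document}
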